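\documentclass[aps,prl,preprint,groupedaddress]{revtex4}

\usepackage{amsmath,amssymb,bm}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A Rayleigh Limit to the Transparency of Glass Ceramics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Glass ceramics owe much of their transparency to spatial correlations between their nanocrystals. For a phase-separated glass whose structure factor vanishes as $q^4$, Rayleigh-Debye theory gives a turbidity proportional to $k^8$, where $k$ is the wave number of the light. Here we combine the Cahn-Hilliard model of such a glass with the full Maxwell equations, and prove that this law fails at long wavelengths. For every annealing time and every nonzero index contrast, the turbidity is bounded below by a positive multiple of $k^4$. At weak contrast $\delta$ we obtain the corrected law, a sum of terms in $\delta^4k^4$, $\delta^3k^6$ and $\delta^2k^8$, together with a bound on its relative error. The leading term is due to fluctuations of the local field and depolarizes the light.
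\end{abstract}

\maketitle

Glass ceramics are made by annealing a glass until small crystals grow within it. Some of these materials remain clear when nearly a third of their volume has crystallized, which makes them attractive hosts for rare-earth ions in lasers and amplifiers \cite{Tick95,Beall99}. Their loss by scattering (turbidity) is orders of magnitude below that of independent crystals. This is attributed to destructive interference between the waves scattered by neighboring crystals \cite{Hopper85,Hendy02,Mattarelli07}. It is natural to ask how far interference can reduce the loss, particularly in the infrared.

The usual answer comes from Rayleigh-Debye theory, which expresses the turbidity through the structure factor $S(q)$. Hendy \cite{Hendy02} used the law $S\propto q^4$ of a coarsening mixture \cite{Yeung88} and found
\begin{equation}
\label{hendy}
\tau\simeq\frac{14}{15\pi}\,\varphi(1-\varphi)\,k^8R^7\left(\frac{\Delta n}{\bar n}\right)^2 ,
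\end{equation}
for crystals of radius $R$, volume fraction $\varphi$ and relative index contrast $\Delta n/\bar n$. Media with $S(0)=0$ are now called hyperuniform, and Cahn-Hilliard patterns are a standard example \cite{Ma17}. Torquato and Kim \cite{Torquato21} carried the theory to finite contrast with a resummed two-point approximation. For $S\propto q^4$ it again gives $k^8$. Stealthy media, in which $S$ vanishes for all small $q$, are predicted to be transparent over a whole band \cite{Leseur16,Torquato21}.

There are reasons to doubt that the structure factor tells the whole story. Dipoles induced by neighboring dipoles have long been known to depolarize the light scattered by simple fluids \cite{Gelbart74}. Recently, Yuan, Vanoni and Torquato \cite{Yuan26} found a residual attenuation at fourth order in perturbation theory for a one-dimensional stealthy chain, and Xu {\it et al.} \cite{Xu26} studied multiple scattering in stealthy metasurfaces numerically. Pal \cite{Pal26} found conductance fluctuations of ordinary size in hyperuniform resistor networks. Static fluctuations of this size have been established rigorously for independent bonds \cite{Wehr97,DGO20} and for pointwise functions of Gaussian fields \cite{DFG19}. Those theorems do not cover a composition that has evolved under a nonlinear conservation law.

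We will show that the $k^8$ law is not the long-wavelength limit of the model from which it was derived. We prove two results for a three-dimensional Cahn-Hilliard glass with $S\propto q^4$. The first, equations (\ref{law}) and (\ref{error}), replaces (\ref{hendy}) at weak contrast and controls all orders of multiple scattering. The second, equation (\ref{floor}), shows that a $k^4$ loss is present at any contrast.

We consider a sample of volume $V$ whose dielectric constant, relative to its surroundings, is $1+\eta(\bm r)$. Let $\bm E_0=\bm e\,e^{ik\bm n\cdot\bm r}$ be the incident wave, with $k$ measured in the surrounding medium. Maxwell's equations are equivalent to
\begin{equation}
\label{maxwell}
\bm E=\bm E_0+G\eta\bm E,\qquad
G\bm h=(k^2+\bm\nabla\bm\nabla\cdot)\int\frac{e^{ik|\bm r-\bm r'|}}{4\pi|\bm r-\bm r'|}\,\bm h(\bm r')\,d\bm r' .
\end{equation}
They have a unique solution for the positive, piecewise smooth dielectric constants used below \cite{Monk}. We write $G=-\Gamma+G_1$, where $\Gamma$ is the projection onto gradients, with symbol $\hat{\bm q}\hat{\bm q}$, and the kernel of $G_1$ has only a $1/r$ singularity. Our sample is a ball of radius $\Lambda/k$, where $\Lambda$ is fixed but may be as large as we wish. In the coordinate $\bm y=k\bm r$ it is a fixed ball $\Omega$, and $G$ does not depend on $k$. The operator $G_1$ is compact on $L^2(\Omega)$, and $G$ is bounded on $L^4(\Omega)$ by the Calder\'on-Zygmund inequality.

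The amplitude scattered into direction $\bm n'$ with linear polarization $\bm e'$ is $k^2f/4\pi$, where
\[
f=\int\eta\,\bm E_0'\cdot\bm E\,d\bm r,\qquad \bm E_0'=\bm e'e^{-ik\bm n'\cdot\bm r}.
\]
We put $\bm q=k(\bm n-\bm n')$. The diffuse intensity at distance $r$ and the turbidity are
\begin{equation}
\label{def}
\frac{I}{I_0}=\frac{k^4}{16\pi^2r^2}\,\overline{\Var f},\qquad
\tau=\frac{k^4}{16\pi^2V}\int d\bm n'\sum_{\bm e'}\overline{\Var f}.
\end{equation}
Here $\Var f=\langle|f-\langle f\rangle|^2\rangle$ is taken over microstructures, and the bar averages over orientations of the sample. Replacing $\bm E$ by $\bm E_0$ gives the Rayleigh-Debye expressions used in Ref.~\cite{Hendy02}. We keep the exact field. Let $\bm E'$ be the field produced by $\bm E_0'$, and let tildes refer to a second medium $\tilde\eta$. Substituting $\bm E_0'=\bm E'-G\eta\bm E'$ and using the symmetry of $G$ gives the reciprocity identity
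\begin{equation}
\label{recip}
\tilde f-f=\int(\tilde\eta-\eta)\,\bm E'\cdot\tilde{\bm E}\,d\bm r .
\end{equation}

To describe the microstructure, we follow Ref.~\cite{Hendy02} and take a binary mixture whose composition $\Phi$ obeys the Cahn-Hilliard equation \cite{Cahn}. In reduced units,
\begin{equation}
\label{ch}
\frac{\partial\Phi}{\partial t}=\nabla^2\left(g(\Phi)-\nabla^2\Phi\right).
\end{equation}
We assume that $g$ is smooth, with $g'$ and $g''$ bounded. This holds for a double-well free energy that is continued quadratically outside the physical range of $\Phi$. Since (\ref{ch}) conserves $S(0)$, white noise in the parent glass would give a $k^4$ loss for a trivial reason. We exclude it by taking
\begin{equation}
\label{initial}
\Phi(\bm r,0)=\bar\Phi+\nabla^2m_0,\qquad m_0=\sum_{\bm a\in\mathbb Z^3}X_{\bm a}\,b(\bm r-\bm a).
\end{equation}
The $X_{\bm a}$ are independent and uniform on $(-1,1)$, and $b$ is a real, radial Schwartz function with $\int b\ne0$. The noise need not be weak. The dielectric constant is
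\begin{equation}
\label{linear}
\epsilon=\bar\epsilon\left(1+\delta\,(\Phi-\bar\Phi)\right),\qquad\delta\neq0,
\end{equation}
so that $\delta\simeq\Delta n/\bar n$ when the two phases have $\Phi=\pm1$. From now on we fix an arbitrary annealing time $t>0$. Constants $C$ may depend on $t$, $g$ and $b$.

The first property of (\ref{ch}) that we need is locality. Let $\Pi_t$ be the kernel of $e^{-t\nabla^4}$. Then $\Phi=\bar\Phi+\nabla^2m$, where
\begin{equation}
\label{duhamel}
m(t)=\Pi_t*m_0+\int_0^t\Pi_{t-t'}*\left(g(\Phi(t'))-g(\bar\Phi)\right)dt' .
\end{equation}
By scaling, $\int(1+r)^p|\nabla^j\Pi_{t'}|\,d\bm r\le C_p\,t'^{-j/4}$ for every $p\ge0$ and $t'\le t$. This is integrable in time for $j\le3$. Iteration of (\ref{duhamel}) therefore gives a unique solution, for which $m$ and its first three spatial derivatives are bounded uniformly in $\bm r$ and $X$.

Write $D_{\bm a}=\partial/\partial X_{\bm a}$. The field $D_{\bm a}\Phi$ solves a linear equation of the same type, with the bounded coefficient $g'(\Phi)$. So does $D_{\bm a}D_{\bm a'}\Phi$, with the source $g''D_{\bm a}\Phi\,D_{\bm a'}\Phi$. Gronwall's inequality in a weighted maximum norm gives, for every $p$,
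\begin{equation}
\label{local}
|D_{\bm a}F(\bm r)|\le\frac{C_p}{(1+|\bm r-\bm a|)^p},\qquad
|D_{\bm a}D_{\bm a'}F(\bm r)|\le\frac{C_p}{(1+|\bm r-\bm a|)^p(1+|\bm r-\bm a'|)^p},
\end{equation}
where $F$ is $m$ or one of those derivatives. By linearity, these bounds may be summed over sites to estimate the effect of any bounded change of $X$. We call a bounded, lattice-stationary field with these properties local. Smooth functions of local fields are local.

For functions of the independent variables $X_{\bm a}$, the martingale decomposition and the Poincar\'e inequality on $(-1,1)$ give
\begin{equation}
\label{poincare}
|\Cov(f_1,f_2)|\le\sum_{\bm a}\langle|D_{\bm a}f_1|^2\rangle^{1/2}\langle|D_{\bm a}f_2|^2\rangle^{1/2}.
\end{equation}
Covariances of local fields thus decay faster than any power of the distance, and we may define
\[
[F,F']=\int_{[0,1]^3}d\bm r\int d\bm r'\,\Cov\left(F(\bm r),F'(\bm r')\right).
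\]
For tensors we sum over components. If $\psi$ and $\psi'$ are smooth and compactly supported, the same decay gives
\begin{equation}
\label{slow}
k^3\Cov\left(\int F\psi(k\bm r)\,d\bm r,\int F'\psi'(k\bm r)\,d\bm r\right)=[F,F']\int\psi\,\psi'^*\,d\bm y+O(k).
\end{equation}
The structure factor of $\epsilon/\bar\epsilon$ is $S(q)=\delta^2q^4\left([m,m]+O(q)\right)$, which has the form assumed in (\ref{hendy}).

Besides $m$, the scattering will involve the local tensor field
\begin{equation}
\label{A}
A=(\nabla^2m)\,\bm\nabla\bm\nabla m=\tfrac13P\,\mathbf 1+N,\qquad P=(\Phi-\bar\Phi)^2 ,
\end{equation}
where $N$ is traceless. It is the product of a composition fluctuation and the depolarizing field acting on it. With a dot for $D_{\bm a}$, subscripts for spatial derivatives and a sum over $l$, direct differentiation shows that
\begin{equation}
\label{parts}
\dot A_{ij}=2\dot m_{ll}m_{ij}+\nabla_i(m_{ll}\dot m_j)+\nabla_j(m_{il}\dot m_l)-\nabla_l(m_{il}\dot m_j+m_{ij}\dot m_l).
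\end{equation}

We next show that $[m,m]$ and $[N,N]$ are strictly positive. Let $B$ be a cube of $\ell^3$ sites centered at the origin, and let $v$ be a smooth function with compact support in $(-1,1)^B$. Denote by $v_{\bm z}$ its translate to $\bm z\in\ell\mathbb Z^3$. Consider $Z=-\sum_{\bm z}D_{\bm z}v_{\bm z}$, summed over a large ball of volume $V$. Its terms are independent with mean zero, so $\Var Z/V\to\ell^{-3}\langle(D_0v)^2\rangle$. Integration by parts in $X_{\bm z}$ gives $\Cov(\int_VF,Z)/V\to\ell^{-3}\langle v\int D_0F\,d\bm r\rangle$. Hence
\begin{equation}
\label{cr}
[F,F]\ge\frac{\langle v\int D_0F\,d\bm r\rangle^2}{\ell^3\langle(D_0v)^2\rangle}.
\end{equation}
An integrable function of $X$ that is orthogonal to every such $v$, for every $B$, vanishes almost surely. By (\ref{local}), $\int D_0F\,d\bm r$ is continuous in $X$ for the product topology. Thus $[F,F]>0$ as soon as this integral is nonzero for a single configuration.

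For $F=m$ we choose $X=0$, where (\ref{duhamel}) gives $\int D_0m=\int b\ne0$. For $F=N$ we choose the configuration $X^*$ that equals a small number $s$ at one site $\bm a$ and vanishes elsewhere. At $X=0$ we have $D_{\bm a}\Phi=u(\bm r-\bm a)$, where
\[
\hat u(q)=-q^2\hat b(q)\exp\left(-tq^2(g'(\bar\Phi)+q^2)\right).
\]
By (\ref{parts}), $\int D_0N\,d\bm r=2sK(\bm a)+O(s^2)$ at $X^*$, with
\begin{equation}
\label{K}
\begin{split}
K(\bm a)&=\int\frac{d\bm q}{(2\pi)^3}\left(\hat{\bm q}\hat{\bm q}-\tfrac13\mathbf 1\right)\hat u^2e^{i\bm q\cdot\bm a}
=-\left(\hat{\bm a}\hat{\bm a}-\tfrac13\mathbf 1\right)\kappa(|\bm a|),\\
\kappa(x)&=\frac1{2\pi^2}\int_0^\infty q^2\hat u(q)^2j_2(qx)\,dq .
\end{split}
\end{equation}
Here $j_2$ is the spherical Bessel function. Because of the factor $e^{-2tq^4}$, $\kappa$ is entire and $|\kappa(x)|\le C\exp(C|x|^{4/3})$. It is not identically zero, since $\kappa''(0)>0$. By Jensen's formula it has $O(L^{4/3})$ zeros with $|x|<L$. On the other hand, every positive integer congruent to 1 modulo 4 is a sum of three squares, so at least $L^2/4-1$ distinct lattice distances lie below $L$. Therefore $K(\bm a)\ne0$ for some $\bm a$, and $[N,N]>0$.

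We can now compute the scattering at weak contrast. A sharp edge would add a surface term that masks the $k^8$ loss, so we embed the sample in a medium of dielectric constant $\bar\epsilon$ and taper it:
\[
\eta=\delta\,w(k\bm r)\nabla^2m .
\]
The radial function $w$ falls from 1 to 0 across the layer $\Lambda-1<|\bm y|<\Lambda$ with a fixed smooth profile. We take $\Lambda\ge2$ and $k\le1$, and write $C_\Lambda$ for constants that also depend on $\Lambda$. To control the remainder we combine (\ref{poincare}) with an $L^4$ estimate, following an idea of Naddaf and Spencer (see Ref.~\cite{GO11}).

For $|\delta|\le1/C_\Lambda$ the iteration of (\ref{maxwell}) converges in $L^4(\Omega)$, and $\bm E=\bm E_0+G\eta\bm E_0+O(\delta^2)$. Each derivative of $w\bm E_0$ brings a factor $k$, so
\[
\eta\bm E_0=\delta(\nabla^2+k^2)(mw\bm E_0)+O(\delta k).
\]
For compactly supported $\bm h$ we have $G(\nabla^2+k^2)\bm h=-(k^2+\bm\nabla\bm\nabla\cdot)\bm h$. Consequently
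\[
\left\|\bm E-\bm E_0+\delta w\,(\bm\nabla\bm\nabla m)\bm E_0\right\|_{L^4(\Omega)}\le C_\Lambda|\delta|(|\delta|+k)
\]
for every $X$, and likewise for $\bm E'$. Equation (\ref{recip}) then gives
\begin{equation}
\label{Df}
D_{\bm a}f=\delta\int w\,(D_{\bm a}\Phi)\left\{e^{i\bm q\cdot\bm r}\,\bm e'\cdot\left(\mathbf 1-2\delta w\bm\nabla\bm\nabla m\right)\bm e+\omega\right\}d\bm r .
\end{equation}
The remainder $\omega$ does not depend on $\bm a$, and $\int_V|\omega|^2d\bm r\le C_\Lambda\delta^2(|\delta|+k)^2V$.

We compare $f$ with
\[
f_0=\int e^{i\bm q\cdot\bm r}\left\{\delta w\,(\bm e'\cdot\bm e)\nabla^2m-\delta^2w^2\,\bm e'\cdot A\bm e\right\}d\bm r .
\]
The derivatives $D_{\bm a}f$ and $D_{\bm a}f_0$ differ only by the term in $\omega$ and by the divergences in (\ref{parts}). The latter gain a factor $k$ on integration by parts. By (\ref{local}) and the Cauchy-Schwarz inequality, $\sum_{\bm a}|\int(D_{\bm a}F)\,h|^2\le C\int|h|^2$ for any local $F$ and any $h$. It follows from (\ref{poincare}) that
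\begin{equation}
\label{remainder}
\Var(f-f_0)\le C_\Lambda\delta^4(|\delta|+k)^2V .
\end{equation}

In $f_0$ we move the Laplacian of the first term onto $we^{i\bm q\cdot\bm r}$ and apply (\ref{slow}). The tapered layer is a fraction $O(1/\Lambda)$ of the sample. Together with (\ref{remainder}), this gives
\[
\left|\frac{\Var f}{V}-[Y,Y]\right|\le\left(\frac C\Lambda+C_\Lambda(|\delta|+k)\right)(\delta^4+\delta^2k^4),
\]
where $Y=\delta q^2(\bm e'\cdot\bm e)m+\delta^2\bm e'\cdot A\bm e$. For a symmetric matrix $Q$ with traceless part $Q^\circ$, the average over orientations is
\begin{equation}
\label{orient}
\overline{(\bm e'\cdot Q\bm e)^2}=(\bm e'\cdot\bm e)^2\,\frac{(\operatorname{tr}Q)^2}{9}+\frac{3+(\bm e'\cdot\bm e)^2}{30}\,|Q^\circ|^2 ,
\end{equation}
where $|Q|^2=\sum_{ij}Q_{ij}^2$. With $Y_0=\delta q^2m+\delta^2P/3$, the intensity is therefore
\begin{equation}
\label{intensity}
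\frac I{I_0}\simeq\frac{k^4V}{16\pi^2r^2}\left\{(\bm e'\cdot\bm e)^2[Y_0,Y_0]+\frac{3+(\bm e'\cdot\bm e)^2}{30}\,\delta^4[N,N]\right\}.
\end{equation}
At scattering angle $\theta$ we have $q^2=2k^2(1-\cos\theta)$, and $\sum_{\bm e'}(\bm e'\cdot\bm e)^2$ averages to $(1+\cos^2\theta)/2$ over the azimuth. Integrating (\ref{intensity}) over angles gives
\begin{equation}
\label{law}
\tau_0=\frac{\delta^4k^4}{18\pi}\left([N,N]+\tfrac13[P,P]\right)+\frac{2\delta^3k^6}{9\pi}[m,P]+\frac{14\,\delta^2k^8}{15\pi}[m,m].
\end{equation}
These terms cannot cancel, since completing the square in $P$ shows that
\[
\tau_0\ge\frac{\delta^4k^4}{18\pi}[N,N]+\frac{4\delta^2k^8}{15\pi}[m,m].
\]
Both brackets are positive, so the error found above is a relative one. We have proved our first result: {\it for every $t>0$, $\Lambda\ge2$, $k\le1$ and $0<|\delta|\le1/C_\Lambda$, the exact turbidity of the tapered sample satisfies}
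\begin{equation}
\label{error}
\left|\frac\tau{\tau_0}-1\right|\le\frac C\Lambda+C_\Lambda(|\delta|+k).
\end{equation}
No relation between $\delta$ and $k$ is required. The last term of (\ref{law}) is the Rayleigh-Debye turbidity, and becomes (\ref{hendy}) if $[m,m]=\varphi(1-\varphi)R^7$. It dominates only when $k^2\gg|\delta|$ in our units.

We now remove the restriction to weak contrast. We allow $\epsilon$ to be any smooth function of $\Phi$ that is bounded below by a positive constant on the range of $\Phi$. We write $\bar\epsilon=\epsilon(\bar\Phi)$ and assume only that $\delta=\epsilon'(\bar\Phi)/\bar\epsilon\ne0$. The proof has three parts. We identify the field in the sample, we bound $\Var f$ by an analogue of (\ref{cr}), and we show that this bound is not zero.

We use the following facts of static homogenization \cite{JKO}. There is a stationary, square-integrable matrix field $U$ whose columns satisfy $\bm\nabla\times\bm U_i=0$ and $\bm\nabla\cdot\epsilon\bm U_i=0$, with mean $\mathbf 1$. The mean of $\epsilon U$ is the effective dielectric tensor, which is a scalar $\epsilon_*$ by cubic symmetry. The column $\bm U_i$ is the mean-square limit, as $\lambda\to0^+$, of $\hat{\bm x}_i+\bm\nabla\psi_\lambda$. Here $\psi_\lambda$ is the unique solution with uniformly bounded local $H^1$ norm of
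\begin{equation}
\label{massive}
\lambda\psi_\lambda-\bm\nabla\cdot\epsilon(\hat{\bm x}_i+\bm\nabla\psi_\lambda)=0 .
\end{equation}
We cut the sample without a taper and immerse it in an index-matching liquid, so that $\eta=\epsilon/\epsilon_*-1$ in $\Omega$.

To identify the field, we work in $L^2(\Omega)$ and let $k\to0$ for a fixed typical $X$. The static operator $T=1+\Gamma\eta$ has a uniformly bounded inverse. Indeed $T^{-1}\bm h=\bm h+\bm\nabla\psi$, where $\bm\nabla\cdot(1+\eta)\bm\nabla\psi=-\bm\nabla\cdot\eta\bm h$ in all space. For smooth $\bm h(\bm y)$ with compact support in $\Omega$,
\[
T(U\bm h)-\bm h=(1-\Gamma)(U-\mathbf 1)\bm h+\Gamma(\epsilon U/\epsilon_*-\mathbf 1)\bm h .
\]
By the ergodic theorem, $(U-\mathbf 1)\bm h$ and $(\epsilon U/\epsilon_*-\mathbf 1)\bm h$ tend weakly to zero. The curl of the first and the divergence of the second, taken in $\bm y$, are bounded in $L^2$. The two projections are therefore bounded in $H^1$, and tend strongly to zero in $\Omega$. Thus $T^{-1}\bm h-U\bm h\to0$. By approximation this also holds for $\bm h=\bm E_0$ and $\bm h=\bm E_0'$.

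Since $\eta U$ has mean zero, $M=\eta T^{-1}$ tends weakly to zero as an operator. As $G_1$ is compact, $G_1M\to0$ strongly and $(G_1M)^2\to0$ in norm. Hence $(1-G_1M)^{-1}$ exists for small $k$, is uniformly bounded, and tends strongly to the identity. Now $1-G\eta=(1-G_1M)T$. We conclude that, almost surely,
\begin{equation}
\label{field}
\limsup_{k\to0}\|(1-G\eta)^{-1}\|<\infty,\qquad
\bm E-U\bm E_0\to0,\qquad\bm E'-U\bm E_0'\to0 .
\end{equation}

To bound the variance, we perturb the noise slightly and compare the change in $f$ with the change in probability. This is the method of Chapman and Robbins \cite{Chapman51}; see also Ref.~\cite{Chatterjee19}. With $v$ as in (\ref{cr}), define
\begin{equation}
\label{H}
H_{ij}=\int(D_0\epsilon)\,\bm U_i\cdot\bm U_j\,d\bm r,\qquad
Q=\frac{\langle vH\rangle}{\epsilon_*\sqrt{\ell^3\langle(D_0v)^2\rangle}} .
\end{equation}
The matrix $H$ is integrable by (\ref{local}). Let $c(\bm y)=\cos((\bm n-\bm n')\cdot\bm y)$ and fix $\sigma>0$. At each site $\bm z\in\ell\mathbb Z^3$ of the sample, put
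\[
\tilde X_{\bm z}=X_{\bm z}+\sigma k^{3/2}c(k\bm z)\,v_{\bm z},
\]
and leave the other variables unchanged. For small $k$ this is a diffeomorphism in each block, with Jacobian $1+\sigma k^{3/2}c(k\bm z)D_{\bm z}v_{\bm z}$. The density $\rho$ of the law of $\tilde X$ relative to that of $X$ therefore satisfies
\begin{equation}
\label{rho}
\langle\rho^2\rangle=\prod_{\bm z}\left\langle\frac1{1+\sigma k^{3/2}c(k\bm z)D_{\bm z}v_{\bm z}}\right\rangle
\to\exp\left(\frac{\sigma^2\langle(D_0v)^2\rangle}{\ell^3}\int_\Omega c^2\,d\bm y\right).
\end{equation}

By (\ref{local}), $\tilde\epsilon-\epsilon=\sigma k^{3/2}\sum_{\bm z}c(k\bm z)v_{\bm z}D_{\bm z}\epsilon+O(k^3)$ uniformly. The first statement in (\ref{field}) then implies $\tilde{\bm E}-\bm E\to0$. In (\ref{recip}) we may thus replace the two fields by $U\bm E_0'$ and $U\bm E_0$. By locality we may also replace $c(k\bm z)$ by $c(k\bm r)$ and extend the sum over all $\bm z\in\ell\mathbb Z^3$. The field $\sum_{\bm z}v_{\bm z}(D_{\bm z}\epsilon)\bm U_i\cdot\bm U_j$ is stationary under $\ell\mathbb Z^3$, with mean $\ell^{-3}\langle vH_{ij}\rangle$. The ergodic theorem gives, almost surely,
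\begin{equation}
\label{shift}
k^{3/2}\operatorname{Re}(\tilde f-f)\to d=\frac{\sigma\,\bm e'\cdot\langle vH\rangle\bm e}{\epsilon_*\ell^3}\int_\Omega c^2\,d\bm y .
\end{equation}

Let $\xi=k^{3/2}\operatorname{Re}(f-\langle f\rangle)$. We pass to a sequence of $k$ along which $\langle\xi^2\rangle$ tends to its lower limit, which we may assume is finite. If $\xi_J$ is $\xi$ clipped to the interval $[-J,J]$, then
\[
\langle\xi_J(\tilde X)-\xi_J(X)\rangle^2=\langle(\rho-1)\xi_J\rangle^2\le\left(\langle\rho^2\rangle-1\right)\langle\xi^2\rangle .
\]
By (\ref{shift}) and Chebyshev's inequality, the left side tends to $d^2$ when $k\to0$ and then $J\to\infty$. We insert (\ref{rho}) and let $\sigma\to0$, which gives $\liminf\langle\xi^2\rangle\ge(\bm e'\cdot Q\bm e)^2\int_\Omega c^2$. The imaginary part is treated in the same way with a sine in place of the cosine. Adding the two, we find
\begin{equation}
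\label{bound}
\liminf_{k\to0}\frac{\Var f}{V}\ge(\bm e'\cdot Q\bm e)^2 .
\end{equation}

It remains to find a $v$ for which $Q^\circ\ne0$. Suppose there is none, so that $H^\circ=0$ almost surely. We cannot simply evaluate $H$ at $X^*$, because $U$ is not local. Instead we place $X^*$ at the center of a large cavity of almost uniform glass. For large integers $L$ let
\[
X^L_{\bm a}=X^*_{\bm a}+L^{-2}X_{\bm a}\quad(|\bm a|\le L),\qquad X^L_{\bm a}=X_{\bm a}\quad(|\bm a|>L).
\]
The law of $X^L$ is absolutely continuous with respect to that of $X$. Hence, almost surely, its field $U^L$ is defined and $H^\circ(X^L)=0$ for every $L$. We fix such an $X$, and allow constants to depend on it.

Subtract the equations (\ref{massive}) for $X^L$ and $X$, use the energy estimate, and let $\lambda\to0$ along an almost surely convergent subsequence. This gives
\begin{equation}
\label{energy}
\|U^L-U\|_{L^2(\mathbb R^3)}\le C\|(\epsilon^L-\epsilon)U\|_{L^2(\mathbb R^3)}\le CL^{3/2},
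\end{equation}
where the last step uses (\ref{local}) and the ergodic theorem. Any weak limit of $U^L(L\bm x)$ is thus $\mathbf 1$ plus a square-integrable gradient. For $|\bm x|<1$, $\epsilon^L(L\bm x)$ tends to $\bar\epsilon$ almost everywhere, so the limiting flux is $\bar\epsilon$ times the limiting field. For $|\bm x|>1$ we have $\epsilon^L-\epsilon\to0$, and the div-curl lemma \cite{JKO}, with $U$ as test field, shows that the factor is $\epsilon_*$. This is the electrostatic problem of a dielectric sphere in a uniform field. Its solution gives
\[
U^L(L\bm x)\rightharpoonup\gamma\mathbf 1\quad(|\bm x|<1),\qquad\gamma=\frac{3\epsilon_*}{2\epsilon_*+\bar\epsilon}>0 .
\]

To obtain the field near the center, let $\zeta^*=\epsilon(X^*)/\bar\epsilon-1$. Let $\zeta^L$ equal $\epsilon^L/\bar\epsilon-1$ for $r<L/2$ and zero elsewhere. By (\ref{local}), $\zeta^*$ decays rapidly and $|\zeta^L-\zeta^*|\le CL^{-2}$. Thus $\zeta^L\to\zeta^*$ both uniformly and in $L^2$. The field
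\[
W=U^L+\Gamma\zeta^LU^L
\]
has neither curl nor divergence for $r<L/2$, so it is harmonic there. In the variable $\bm x=\bm r/L$, the product $\zeta^LU^L$ is bounded in $L^2$ and tends to zero in $L^1$. Therefore $W(L\bm x)\rightharpoonup\gamma\mathbf 1$ for $|\bm x|<1/2$, and by the mean value property $W\to\gamma\mathbf 1$ uniformly for $r\le L/4$. In the shell $L/4<r<L/2$ we have $\|\zeta^LW\|_{L^2}\le CL^{-2}L^{3/2}$. Hence $\zeta^LW\to\gamma\zeta^*\mathbf 1$ in $L^2$.

The difference $U^L-W$ is a square-integrable gradient, and in all space it satisfies
\[
\bm\nabla\cdot(1+\zeta^L)(U^L-W)=-\bm\nabla\cdot\zeta^LW .
\]
By the energy estimate it converges in $L^2$ to $\gamma(U^*-\mathbf 1)$. Here $U^*$ is the static field of the isolated defect: $U^*-\mathbf 1$ is a square-integrable gradient and $\bm\nabla\cdot(1+\zeta^*)U^*=0$. The region $r>L/4$ makes a vanishing contribution to $H(X^L)$, by (\ref{local}) and (\ref{energy}). Consequently
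\[
H_{ij}(X^L)\to\gamma^2H^*_{ij},\qquad H^*_{ij}=\int D_0\epsilon(X^*)\,\bm U^*_i\cdot\bm U^*_j\,d\bm r ,
\]
and so $H^{*\circ}=0$.

However, for small $s$ we have $U^*=\mathbf 1-s\delta\,\Gamma\left(u(\cdot-\bm a)\mathbf 1\right)+O(s^2)$ in $L^2$. Also $D_0\epsilon(X^*)=\bar\epsilon\delta u+O(s)$, both uniformly and in $L^2$. It follows that
\[
H^{*\circ}=-2s\,\bar\epsilon\,\delta^2K(\bm a)+O(s^2).
\]
This is nonzero for the site $\bm a$ found after (\ref{K}), which is a contradiction. Note that the small parameter here is the amplitude $s$ of the test defect. The contrast of the glass is arbitrary.

We may therefore choose $v$, independently of $\Lambda$, so that $Q^\circ\ne0$. Averaging (\ref{bound}) with the help of (\ref{orient}) and Fatou's lemma proves our second result: {\it for every $t>0$, every nonzero contrast and every $\Lambda$,}
\begin{equation}
\label{floor}
\liminf_{k\to0}\frac{\tau}{k^4}\ge\frac{|Q|^2}{18\pi}>0,\qquad
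\liminf_{k\to0}\frac{r^2I}{k^4VI_0}\ge\frac{|Q^\circ|^2}{160\pi^2}>0 .
\end{equation}
The second inequality holds at every scattering angle and for every pair of linear polarizations, including crossed ones. The constants do not depend on the size of the sample, so the loss is a bulk effect.

The same proof applies to a stealthy medium. Take $t=0$, and let $\hat b\not\equiv0$ be supported in a shell $0<q_1<q<q_2$. Then $S(q)=0$ for $q<q_1$, and the bulk Rayleigh-Debye turbidity vanishes for $2k<q_1$. The condition $\int b\ne0$ was not used in proving (\ref{floor}), and $t>0$ was used only to bound the growth of $\kappa$. Now $\kappa$ is of exponential type, so (\ref{floor}) still holds. Thus no rate of vanishing of $S(q)$ is enough to exclude Rayleigh scattering.

Our results concern optically thin samples with diffuse interfaces and no thermal noise. At strong contrast we have proved only a lower bound. Moreover, our constants depend on the annealing time, and we have not proved how they grow with the crystal radius. That dependence follows if one assumes late-stage scaling, as is done for (\ref{hendy}). Since $m$ has the dimensions of an area, scaling gives $[m,m]=\alpha R^7$ and $[N,N]=\beta R^3$, where $\alpha$ and $\beta$ depend on $\varphi$. In the identity $P=\Phi^2-\bar\Phi^2-2\bar\Phi\nabla^2m$, the Laplacian contributes nothing to any bracket, and $\Phi^2$ is constant when the interfaces are sharp. The terms in $P$ then drop out of (\ref{law}), leaving
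\begin{equation}
\label{late}
\tau\simeq\frac{\beta}{18\pi}\,k^4R^3\left(\frac{\Delta n}{\bar n}\right)^4+\frac{14\alpha}{15\pi}\,k^8R^7\left(\frac{\Delta n}{\bar n}\right)^2 .
\end{equation}
The crossover occurs where $(kR)^2$ is of order $\Delta n/\bar n$. By (\ref{intensity}), the first term has the depolarization ratio $3/4$ familiar from fluids \cite{Gelbart74}, while the second vanishes between crossed polarizers. For optically isotropic crystals the two can therefore be measured separately.

Finally, we estimate the size of the new term for the oxyfluoride material of Tick {\it et al.} \cite{Tick95}. This estimate is not part of the proof. Two spheres of volume $V_c$ at separation $\bm r$ contribute $2V_c^2(\mathbf 1-3\hat{\bm r}\hat{\bm r})/\pi r^3$ to $\int N$. Treating all pairs with $r>2R$ as uncorrelated gives $\beta\approx32\pi\varphi^2/9$. We take the values used in Ref.~\cite{Hendy02}: $R=15$ nm, $\varphi=0.3$, $\bar n=1.7$, $\Delta n=0.1$ and $\alpha=\varphi(1-\varphi)$. At a vacuum wavelength of 647 nm the first term of (\ref{late}) is then $0.05$ m$^{-1}$ and the second is $0.2$ m$^{-1}$. Both exceed the measured $0.02$ m$^{-1}$, so these prefactors indicate orders of magnitude only. With them, the two terms are equal near 900 nm, and at 1550 nm the first is about nine times the second. Scattering by the local field may thus exceed the loss predicted by (\ref{hendy}) at the infrared wavelengths where these materials are used.

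\end{document}
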